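# Quantum orders of all translation-invariant stabilizer models in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the phases of all translation-invariant topological Pauli stabilizer models on the square lattice. The spins may have any finite dimension, the signs of the couplings are kept, and the unit cell is not enlarged. The complete invariant consists of the anyons, their statistics, their permutation by translations, and a projective phase. Models with the same invariant are related by a translation-symmetric circuit. Models with different invariants are not related by any translation-symmetric quasi-local evolution. We also determine which invariants occur. There are exactly nine $Z_2$ phases in this class, two of which are the Z2A and Z2B states of Wen's plaquette model. If the unit cell may be enlarged, the anyon theory alone determines the state up to a finite-depth circuit.

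## Introduction

Symmetry does not determine a quantum phase. A simple example is Wen's plaquette model [1],

$$H=g\sum_{r}F_r,\qquad F_r=Y_r\,X_{r+\hat x}\,Y_{r+\hat x+\hat y}\,X_{r+\hat y}.\tag{1}$$

Its ground states for $g<0$ and $g>0$ have the same symmetry and the same anyons. They differ in their projective symmetry groups [2], called Z2A and Z2B. In Wen's language, they have different quantum orders.

How many quantum orders can such soluble models have, and what data tell them apart? The theory of symmetry-enriched phases predicts an answer: translations can permute the anyons, and can act on them projectively [3–5]. That theory concerns abstract anyon data. It does not prove that two lattice models with equal data can be deformed into each other.

For commuting Pauli models, parts of this problem have been solved. Following Bombín [6], Haah [7] showed that every model with spins of prime dimension becomes a stack of toric codes once the unit cell is enlarged. The enlargement erases the difference between Z2A and Z2B. For composite dimensions, Ellison *et al.* [8] and Ruba and Yang [9] determined which anyon theories occur. As noted in Ref. [11], these results do not give a classification up to circuits. Song [10] and Wickenden *et al.* [11] obtained classifications at a fixed unit cell, in any spatial dimension. They treat CSS models, whose terms are pure $X$ or pure $Z$ products, and they do not track signs.

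In this paper we solve the two-dimensional problem without these restrictions. We show that the predicted data are invariant, that they are complete, and that all admissible values occur. The main step is to lift a model to a self-dual lattice over $\mathbb Z[x^{\pm1},y^{\pm1}]$ and to prove that the anyon data determine this lattice up to trivial summands.

Several of our tools are borrowed. The polynomial formalism is Haah's [12], and the lattice picture comes from Gottesman–Kitaev–Preskill codes [13]. Resolutions are compared in Refs. [10,11], and Ref. [11] also enlarges the on-site spins. Algebraic $L$-theory was applied to Pauli systems in Refs. [9,14–16]. In particular, Geiko and Shuklin [15] classify anyon-free codes up to condensation, and Yang and Yu [16] classify prime-dimensional codes up to gapped interfaces and coarse-graining. Our invariance proof is in the spirit of the stability theorems for superselection sectors [17].

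## Quantum orders in stabilizer models

Each site of the infinite square lattice carries $q$ spins of dimensions $d_1,\dots,d_q$, with clock and shift operators $Z_j,X_j$. A *model* is an abelian group $\mathcal S$ of finite Pauli products, phases included, with three properties:

- $\mathcal S$ is translation invariant.
- $\mathcal S$ contains no scalar other than $1$.
- Every finite Pauli product that commutes with $\mathcal S$ lies in $\mathcal S$ up to a phase.

The translates $F_{i,r}$ of finitely many elements generate $\mathcal S$. The Hamiltonian $-\sum(F_{i,r}+F_{i,r}^\dagger)$ is gapped and exactly soluble. Any consistent set of eigenvalues for $\mathcal S$ fixes a unique state, since all other Pauli products must have zero expectation value. That state is therefore pure. The ground state $\omega$ has all eigenvalues equal to $1$.

We compare ground states in two ways. In both we may add ancilla spins in a uniform product state.

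A *symmetric circuit* has finitely many layers. Each layer is the product of all translates of one local gate, and these translates commute. Uniform on-site changes of basis are included.

A *symmetric quasi-local map* is a translation-invariant isomorphism $\Phi$ between quasi-local operator algebras with the following property. If $O$ is supported on a finite set $D$, then $\Phi^{\pm1}(O)$ is within $|D|\,\|O\|\,\epsilon(\ell)$ of an operator supported within distance $\ell$ of $D$. Here $\epsilon$ decays faster than every power. Symmetric circuits are examples, and so is symmetric quasi-adiabatic continuation [18].

Let $A$ be the group of localized excitations modulo those created by local operators. Let $e^{2\pi i\theta(a)}$ be the exchange phase of $a\in A$. Formulas for both are given in the next section. Ruba and Yang [9] proved three facts that we use:

- $A$ is finite.
- $\theta:A\to\mathbb Q/\mathbb Z$ is a quadratic form, and $b(a,c)=\theta(a+c)-\theta(a)-\theta(c)$ is nondegenerate.
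- There is a *Lagrangian subgroup*, that is, a subgroup of order $|A|^{1/2}$ on which $\theta=0$.

The unit translations act on $A$ by commuting isometries $T_x,T_y$. Let $A^T$ be the subgroup they fix. In the Hilbert space of an anyon $a\in A^T$, the translations are implemented by unitaries that are unique up to phases. They obey

$$U_xU_y=e^{2\pi i\beta(a)}U_yU_x.\tag{2}$$

We will see that $\beta$ is additive. The *quantum order* of the model is the isomorphism class of $(A,\theta,T_x,T_y,\beta)$.

**Theorem.**

1. *Two models with the same quantum order have ground states related by a symmetric circuit.*
2. *Two models whose ground states are related by a symmetric quasi-local map have the same quantum order.*
3. *The quantum orders that occur are exactly those in which $A$ is a finite abelian group, $\theta$ is a nondegenerate quadratic form with a Lagrangian subgroup, $T_x$ and $T_y$ are commuting isometries, and $\beta:A^T\to\mathbb Q/\mathbb Z$ is a homomorphism.*

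The translations need not preserve any Lagrangian subgroup. In Eq. (1) they do not.

## Exactly soluble models as self-dual lattices

Let $\Gamma=\mathbb Z^2$ be generated by the translations $x,y$. Put $R=\mathbb Z[\Gamma]$ and $I=(x-1,y-1)$. Let $V$ be the rational vector space with basis $\gamma\xi_j,\gamma\zeta_j$, where $\gamma\in\Gamma$ and $1\le j\le q$. Give it the standard alternating form, with $[\gamma\xi_j,\gamma\zeta_j]=1$. For $M\subset V$ write $M^\perp=\{v:[v,M]\subset\mathbb Z\}$. Weyl operators obey

$$W(u)W(v)=e^{\pi i[u,v]}W(u+v).$$

Identify $Z_j=W(\xi_j)$ and $X_j=W(\zeta_j/d_j)$, and let $K$ be the $R$-span of all $d_j\xi_j$ and $\zeta_j$. Up to phases, the Pauli products are the $W(v)$ with $v\in K^\perp$. Let $\Lambda$ consist of those $v$ for which $W(v)$ lies in $\mathcal S$ up to a phase, and put $\sigma(\lambda)=\omega(W(\lambda))$. Then

$$\Lambda^\perp=\Lambda,\qquad \sigma(\lambda)\sigma(\mu)=(-1)^{[\lambda,\mu]}\sigma(\lambda+\mu).\tag{3}$$

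By a *lattice* we mean a $\Gamma$-invariant subgroup $\Lambda=\Lambda^\perp$ that spans $V$ over $\mathbb Q$. The simplest is $\Lambda_0=R\xi\oplus R\zeta$. Every lattice lies between $n\Lambda_0^q$ and $n^{-1}\Lambda_0^q$ for some $n$. It is thus finitely generated over $R$ and free as an abelian group.

Conversely, take a lattice, an invariant $\sigma:\Lambda\to U(1)$ obeying Eq. (3), and a submodule $K\subset\Lambda$ generated by a basis of one site. The operators $W(v)$ with $v\in K^\perp$, subject to $W(k)=\sigma(k)$ on $K$, generate a full matrix algebra on each site. The operators $\sigma(\lambda)^{-1}W(\lambda)$ form a model.

*Allowed moves.* Each of the following changes the ground state only by a symmetric circuit.

(a) Changing $K$. Shrinking $K$ embeds each site isometrically in a larger one, as the subspace $W(k)=\sigma(k)$. With ancillas, this isometry is an on-site unitary. Any two choices of $K$ contain a third.

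(b) Adding a summand $\Lambda_0$. With $K=\Lambda_0$ it describes one-dimensional spins.

(c) Multiplying $\sigma$ by an invariant character $\eta$ of $V$. The map $W(v)\mapsto\eta(v)W(v)$ is on-site.

(d) Replacing $(\Lambda,\sigma)$ by $(S\Lambda,\sigma S^{-1})$, where $S\in Sp(2q,\mathbb Q)$ acts uniformly on-site. Use $SK$ for the new model.

(e) The same replacement for a shear, which fixes all $\xi$'s and sends

$$\zeta_j\mapsto\zeta_j+c\gamma\xi_k,\qquad \zeta_k\mapsto\zeta_k+c\gamma^{-1}\xi_j\qquad(c\in\mathbb Z,\ \gamma\ne1).\tag{4}$$

For $j=k$ both terms are added. To realize it, take $K=n\Lambda_0^q$ with $n$ even. Then $\sigma|_K$ is a character, and it extends to an invariant character of $V$. By (c) we may assume $\sigma|_K=1$. The shear is now a layer of controlled-phase gates on spins of dimension $n^2$.

We call a product of maps of types (d) and (e) *elementary*.

*Anyons.* A functional on $\Lambda$ is *local* if it vanishes on all but finitely many translates of each element. A *syndrome* is a local homomorphism $\chi:\Lambda\to\mathbb Q/\mathbb Z$. Let $\Lambda^\#$ be the group of syndromes, and put $\partial v=[v,\cdot\,]\bmod 1$. Then

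$$A=\Lambda^\#/\partial V.$$

Since $K$ is free, every class has a representative that vanishes on $K$. Also, any given syndrome vanishes on a small enough $K$. A syndrome vanishing on $K$ defines the pure state $\omega_\chi$ in which $W(\lambda)=\sigma(\lambda)e^{-2\pi i\chi(\lambda)}$. The Hilbert space built on this state is spanned by the vectors $W(v)|\chi\rangle$, whose syndromes are $\chi+\partial v$. So two such states lie in the same superselection sector exactly when their classes in $A$ agree.

*Strings.* Choose $n$ so that $x^n$ and $y^n$ act trivially on $A$. For $t=x^{\pm n}$ or $y^{\pm n}$, write $(1-t)\chi=\partial u$. The half-infinite vector $s=\sum_{j\ge0}t^ju$ has $\partial s=\chi$. This gives strings $s_\rightarrow,s_\uparrow,s_\leftarrow,s_\downarrow$ in the four directions. For $\ell$ a multiple of $n$, the vector

$$\lambda_\ell=(1-x^\ell)(1-y^\ell)(s_\rightarrow-s_\uparrow)\tag{5}$$

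is finite and has zero syndrome, so it lies in $\Lambda$. It is a square loop, and it tends site by site to $s_\rightarrow-s_\uparrow$ as $\ell\to\infty$. There is a similar loop in each quadrant. The statistics of $a=[\chi]$ is [19]

$$\theta(a)=[s_\rightarrow,s_\uparrow]+[s_\uparrow,s_\downarrow]+[s_\downarrow,s_\rightarrow]\bmod 1.\tag{6}$$

In Eq. (6) we may replace $s_\rightarrow$ by any vector $s$ that has syndrome $\chi$ and is supported in a wedge $|r_y|\le C(r_x+C)$. The change is $[s-s_\rightarrow,s_\uparrow-s_\downarrow]$. On the wedge, $s_\uparrow-s_\downarrow$ agrees with a sum of two large loops in the left quadrants, so the change is an integer. The same argument applies in the other directions. It also shows that any three of the four strings, in counterclockwise order, give the same value.

Now apply Eq. (6) to $a+c$, with $c$ far to the upper left of $a$. The only cross term comes from the rightward string of $c$ crossing the upward string of $a$. The same crossing occurs on the right side of the loop (5). Hence

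$$b(a,c)=\chi_c(\lambda_\ell)\tag{7}$$

for a syndrome $\chi_c$ of class $c$ placed deep inside the loop.

*Three algebraic facts.* We regard $\lambda\otimes\mu\in\Lambda\otimes_{\mathbb Z}\Lambda$ as the bilinear form $(u,v)\mapsto[u,\lambda][v,\mu]$. Translations act on both factors.

**(A1)** Let $M$ be $V$, $\Lambda$, $\Lambda\otimes_{\mathbb Z}\Lambda$ or $\Lambda^\#$. If $(x-1)p_1+(y-1)p_2=0$ in $M$, then $p_1=(y-1)z$ and $p_2=-(x-1)z$ for a unique $z\in M$. Equivalently, $H_1(\Gamma,M)=H_2(\Gamma,M)=0$.

**(A2)** If $\nu\in\Lambda$ and $\sum_\gamma\chi(\gamma\nu)=0$ for every syndrome $\chi$, then $\nu\in I\Lambda$.

**(A3)** If $\tau\in\Lambda\otimes_{\mathbb Z}\Lambda$ and the form $\sum_\gamma\gamma\tau$ vanishes, then $\tau\in I(\Lambda\otimes_{\mathbb Z}\Lambda)$.

To prove these, let $M^*$ denote the local integer functionals on $M$. This is $\mathrm{Hom}_R(M,R)$ with translations inverted. Self-duality says $\Lambda\cong\Lambda^*$, so $\Lambda$ is the kernel of a map of finitely generated free modules. The ring $R$ has global dimension three, and its finitely generated projective modules are stably free [21]. Hence there is a finite free resolution

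$$0\to P_1\xrightarrow{\ d\ }P_0\to\Lambda\to0.\tag{8}$$

It splits over $\mathbb Q$. Taking local functionals with values in $\mathbb Z$, $\mathbb Q$ and $\mathbb Q/\mathbb Z$, the snake lemma gives a natural isomorphism $A\cong\mathrm{coker}\,d^*$. So $\bar A=\mathrm{Ext}^1_R(\Lambda,R)$ is finite. From Eq. (8),

$$\mathrm{Tor}_1^R(\Lambda,M)=\mathrm{Hom}_R(\bar A,M),\qquad \mathrm{Ext}^1_R(\Lambda,M)=\bar A\otimes_RM,$$

and the higher groups vanish. The first group is zero if $M$ has no nonzero finite submodule. The second is zero if $M$ is a divisible abelian group.

Fact (A1) is clear for $V$. For $\Lambda$ and $\Lambda\otimes_{\mathbb Z}\Lambda$, the homology groups are Tor groups of $\Lambda$ with $\mathbb Z$ and with $\Lambda$, so they vanish.

Next tensor the Koszul resolution $0\to R\to R^2\to R\to\mathbb Z\to0$ with $\mathbb Q/\mathbb Z$. All terms and images are divisible, so $\mathrm{Hom}_R(\Lambda,\cdot)$ keeps the sequence exact. This gives (A1) for $\Lambda^\#$. It also shows that every homomorphism $\Lambda/I\Lambda\to\mathbb Q/\mathbb Z$ has the form $\sum_\gamma\gamma\chi$, which gives (A2).

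Finally, $\Lambda$ is a kernel of a map of free modules, so $\Lambda/n\Lambda$ embeds in a free $R/n$-module. It therefore has no nonzero finite submodule, and its $\mathrm{Tor}_1$ with $\Lambda$ vanishes. It follows that the coinvariants of $\Lambda\otimes_{\mathbb Z}\Lambda$ have no $n$-torsion for any $n$. They embed in the coinvariants of $V\otimes V$, which are the invariant finite-range bilinear forms. This gives (A3).

*The projective phase.* For $a=[\chi]\in A^T$, write $(x-1)\chi=\partial u$ and $(y-1)\chi=\partial v$. Put $\kappa_a=(x-1)v-(y-1)u\in\Lambda$. The map $a\mapsto\kappa_a$ is the composite of the two connecting maps in $\Gamma$-homology for

$$0\to\Lambda\to V\to\Lambda^\#\to A\to0.$$

Since $H_2(\Gamma,A)=A^T$, fact (A1) shows that it is an isomorphism

$$A^T\cong\ker(\Lambda/I\Lambda\to V/IV).\tag{9}$$

We may fix phases so that $U_x|\chi\rangle=W(u)|\chi\rangle$ and $U_y|\chi\rangle=W(v)|\chi\rangle$. Equation (2) then compares $W(xv)W(u)|\chi\rangle$ with $W(yu)W(v)|\chi\rangle$, and gives

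$$e^{2\pi i\beta(a)}=\sigma(\kappa_a)\exp\Big(\pi i\big([xv,u]-[yu,v]-[yu+v,\kappa_a]-2\chi(\kappa_a)\big)\Big).\tag{10}$$

For two well separated syndromes the cross terms vanish, so $\beta$ is additive.

On a fixed lattice, two invariant choices of $\sigma$ differ by a character of $\Lambda/I\Lambda$. By Eq. (10), $\beta$ shifts by the restriction of this character to the subgroup (9). Characters of subgroups always extend, so every $\beta$ can be reached. If $\beta$ does not shift, the character comes from $V/IV$, and move (c) applies. Thus *on a fixed lattice every $\beta$ occurs, and $\beta$ fixes $\sigma$ up to an on-site unitary.*

This assumed that one invariant $\sigma$ exists, which is true on every lattice. Solutions of Eq. (3) exist because $\Lambda$ is free abelian. The obstruction to an invariant one lies in $H^1(\Gamma,\mathrm{Hom}(\Lambda,U(1)))$. This group is dual to $H_1(\Gamma,\Lambda)=0$.

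## Models with the same quantum order

Let $\Lambda$ and $\Lambda'$ be lattices, and let $\phi:A\to A'$ be an isomorphism preserving $\theta$, $T_x$ and $T_y$. We realize $\phi$ by an elementary map in five steps, adding copies of $\Lambda_0$ freely.

*Step 1: matching the modules.* The maps $d^*$ and $d'^*$ present isomorphic modules. By Fitting's form of Schanuel's lemma, $\phi^{-1}$ lifts to an isomorphism of presentations after we add summands $R\xrightarrow{1}R$ and $R\to0$. On dualizing, these add only free summands to $\Lambda$ and $\Lambda'$. Both lattices have even rank, so we can take the summands to be copies of $\Lambda_0$. We obtain an $R$-linear isomorphism $f:\Lambda\to\Lambda'$ with

$$[\chi'\circ f]=\phi^{-1}[\chi']\quad\text{for all }\chi'.\tag{11}$$

It has finite range, but need not preserve the form.

Take strings $s$ for a syndrome $\chi$ of class $a$. The vector $f(s_\rightarrow-s_\uparrow)$ is the limit of $f\lambda_\ell\in\Lambda'$, so it has zero syndrome. The same holds in each quadrant. Hence the four vectors $fs$ have a common syndrome $\tilde\chi$, which is local because they run in different directions. They are strings for $\tilde\chi$, with loop $f\lambda_\ell$. Equations (7) and (11) give

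$$b'([\tilde\chi],\phi c)=b(a,c)=b'(\phi a,\phi c)$$

for all $c$. By nondegeneracy, $[\tilde\chi]=\phi a$.

*Step 2: the error in the form.* Define

$$\delta(u,v)=[fu,fv]-[u,v].$$

By Step 1 and Eq. (6),

$$\delta(s_\rightarrow,s_\uparrow)+\delta(s_\uparrow,s_\downarrow)+\delta(s_\downarrow,s_\rightarrow)\equiv\theta'(\phi a)-\theta(a)\equiv0\pmod 1.\tag{12}$$

Self-duality gives $\delta(u,v)=[u,hv]$ for an $R$-linear map $h:\Lambda\to\Lambda$. We have $\chi\circ h=\delta(s,\cdot)=\tilde\chi\circ f-\chi$, whose class is zero. So $h$ induces the zero map on $A$.

Lift $h$ to maps $h_0,h_1$ of the resolution (8). Since $h_1^*$ induces zero on $\mathrm{coker}\,d^*$, we can write $h_1=kd$ with $k:P_0\to P_1$. Then $h_0-dk$ vanishes on $dP_1$, so it descends to a map $\Lambda\to P_0$ that lifts $h$. Every $R$-linear map $\Lambda\to R$ has the form $v\mapsto\sum_\gamma[v,\gamma\mu]\gamma$ with $\mu\in\Lambda$. Therefore

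$$\delta=\sum_\gamma\gamma\tau\quad\text{for some }\tau\in\Lambda\otimes_{\mathbb Z}\Lambda.$$

*Step 3: making $\tau$ antisymmetric.* We cannot divide by two, and here we need the exchange statistics as well as the braiding. Since $\delta$ is antisymmetric, (A3) gives

$$\tau+\tau^{\mathsf T}=(x-1)p_1+(y-1)p_2.\tag{13}$$

Subtract the transpose of this equation. By (A1), $p_1-p_1^{\mathsf T}=(y-1)z$ and $p_2-p_2^{\mathsf T}=-(x-1)z$. Uniqueness makes $z$ antisymmetric, so $z=w-w^{\mathsf T}$ for some $w$. Replacing $p_1,p_2$ by $p_1-(y-1)w$ and $p_2+(x-1)w$ makes both symmetric.

Every symmetric tensor over a free abelian group has the form $\mu\otimes\mu+k+k^{\mathsf T}$. The class of $\mu$ modulo $2\Lambda$ is its diagonal modulo two. This class is well defined, additive and compatible with translations. Write $p_i=\mu_i\otimes\mu_i+k_i+k_i^{\mathsf T}$. The diagonal of Eq. (13) gives

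$$(x-1)\mu_1+(y-1)\mu_2=2\nu,\qquad\nu\in\Lambda.\tag{14}$$

We claim that $\nu\in I\Lambda$. Take any syndrome $\chi$ and put $s=s_\downarrow$. Let $B\subset\Gamma$ be a large square centered at the origin, and let $\tau_B=\sum_{\gamma\in B}\gamma\tau$. The number $\tau_B(s_\rightarrow-s,\,s_\uparrow-s)$ is an integer, since both arguments have zero syndrome. For large $B$, the form $\tau_B$ agrees with $\delta$ on each pair of different strings. Expanding and using Eq. (12), we find $\tau_B(s,s)\in\mathbb Z$.

By Eq. (13), $2\tau_B(s,s)$ telescopes to a sum of terms $\pm(\gamma p_i)(s,s)$ along the boundary of $B$. There we are far from $\chi$, so $s$ pairs integrally with every vector occurring in $\gamma\mu_i$ and $\gamma k_i$. Thus

$$(\gamma p_i)(s,s)\equiv[s,\gamma\mu_i]^2\equiv[s,\gamma\mu_i]\pmod 2.$$

Undoing the telescoping with Eq. (14) gives

$$0\equiv2\tau_B(s,s)\equiv2\sum_{\gamma\in B}[s,\gamma\nu]\pmod2.$$

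So $\sum_\gamma\chi(\gamma\nu)=0$, and (A2) proves the claim.

Write $\nu=(x-1)\nu_1+(y-1)\nu_2$. By Eq. (14) and (A1), there is a $\mu\in\Lambda$ with

$$\mu_1-2\nu_1=(y-1)\mu,\qquad\mu_2-2\nu_2=-(x-1)\mu.$$

Subtract $(y-1)(\mu\otimes\mu)$ from $p_1$ and add $(x-1)(\mu\otimes\mu)$ to $p_2$. Equation (13) still holds, and both diagonals are now even. Hence $p_i=l_i+l_i^{\mathsf T}$. The tensor $\tau-(x-1)l_1-(y-1)l_2$ is antisymmetric and gives the same $\delta$. We may therefore assume

$$\tau=\sum_{i=1}^N(u_i\otimes v_i-v_i\otimes u_i),\qquad u_i,v_i\in\Lambda.$$

*Step 4: absorbing the error.* Define an $R$-linear map $J:\Lambda\to\Lambda_0^N$ by

$$J\lambda=\sum_{i,\gamma}\big([\lambda,\gamma u_i]\,\gamma\xi_i+[\lambda,\gamma v_i]\,\gamma\zeta_i\big).$$

Then $[J\lambda,J\mu]=\delta(\lambda,\mu)$. So $f\lambda\mapsto(\lambda,J\lambda)$ embeds $\Lambda'$ isometrically in $\Lambda\oplus\Lambda_0^N$. Because $\Lambda'$ is self-dual, it splits off orthogonally:

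$$\Lambda\oplus\Lambda_0^N\cong\Lambda'\oplus E.\tag{15}$$

The module $E$ is the quotient by the graph of $J$, so it is *free*. It carries the unimodular skew-Hermitian form $\sum_\gamma[\gamma u,v]\gamma$. By Eq. (15), this form is stably hyperbolic over $\mathbb Q[\Gamma]$.

We now use standard results on the quadratic $L$-groups of free modules [20]. The group $L_2$ classifies unimodular skew-Hermitian forms with quadratic refinement, modulo hyperbolic forms. For $k=\mathbb Z$ or $\mathbb Q$, the Laurent splitting theorem gives

$$L_n(k[\Gamma])=L_n(k)\oplus L_{n-1}(k)^2\oplus L_{n-2}(k),\tag{16}$$

naturally in $k$. There are no projective corrections, since $\tilde K_0$ vanishes for $k$ and $k[x^{\pm1}]$. For $n=0,1,2,3$ we have $L_n(\mathbb Z)=\mathbb Z,0,\mathbb Z_2,0$. The first is detected by the signature. The $\mathbb Z_2$ is generated by a quadratic refinement of the standard symplectic plane. Also $L_n(\mathbb Q)=0$ for $n=1,2,3$.

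The diagonal entries of the form on $E$ have no constant term, so it admits a quadratic refinement. Its class in $L_2(R)=L_2(\mathbb Z)\oplus L_0(\mathbb Z)$ vanishes over $\mathbb Q$. The signature shows that $L_0(\mathbb Z)\to L_0(\mathbb Q)$ is injective, so the class lies in $L_2(\mathbb Z)$. Forgetting the refinement, we get $E\oplus\Lambda_0^j\cong\Lambda_0^{N+j}$ for some $j$. Equation (15) now gives an isometry

$$S:\Lambda\oplus\Lambda_0^{N+j}\to\Lambda'\oplus\Lambda_0^{N+j}.$$

By Eq. (11), the map $\chi\mapsto\chi\circ S^{-1}$ induces $\phi$.

*Step 5: factoring $S$.* Equation (16) gives $L_3(\mathbb Q[\Gamma])=0$. By the definition of $L_3$ [20], after adding more modes $S$ is a product of three kinds of maps over $\mathbb Q[\Gamma]$:

- flips $(\xi_j,\zeta_j)\mapsto(\zeta_j,-\xi_j)$;
- shears $\zeta\mapsto\zeta+Q\xi$ with $Q=Q^\dagger$;
- maps $\mathrm{diag}(G,G^{\dagger-1})$ with $G$ invertible.

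By the Bass–Heller–Swan theorem [21], $G$ is stably a product of elementary matrices and a diagonal matrix with one nontrivial entry $c\gamma$, where $c\in\mathbb Q^\times$. An elementary matrix becomes a shear after conjugation by a flip. A shear is a product of an on-site map and maps (4) with rational $c$. Conjugation by $\xi\mapsto n\xi$, $\zeta\mapsto\zeta/n$ makes $c$ an integer.

The only remaining factors translate one mode by some $\gamma$. Add one more copy of $\Lambda_0$, and accompany each such factor by the inverse translation of that copy. This is allowed because translations preserve $\Lambda_0$. By Whitehead's lemma, $\mathrm{diag}(\gamma,\gamma^{-1})$ is a product of elementary matrices. We have shown:

**(E)** *After adding copies of $\Lambda_0$, every isomorphism of the data $(A,\theta,T_x,T_y)$ is induced by an elementary map between the lattices.*

Suppose $\phi$ also preserves $\beta$. The map in (E) is realized by a symmetric circuit taking $(\Lambda,\sigma)$ to $(\Lambda',\sigma S^{-1})$. By Eq. (10), $\sigma S^{-1}$ and $\sigma'$ have the same $\beta$, so they differ by an on-site unitary. This proves part 1.

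## Models with different quantum orders

Suppose $\omega'=\omega\circ\Phi$ for a symmetric quasi-local map $\Phi$. Product ancillas do not change the quantum order, so we include them in the models. Put $\psi_\chi=\omega_\chi\circ\Phi$. We repeatedly use one observation: adding a syndrome does not change the expectation value of an operator whose support misses one of its strings.

*One anyon.* Consider a generator of the second model at a distant site $r$. A disk of radius $|r|/4$ about $r$ misses some string for $\chi$. So in the state $\psi_\chi$ the generator is violated with a probability that decays faster than any power of $|r|$. By the Borel–Cantelli lemma, the joint distribution of all generators is concentrated on local syndromes. These are countable, so some $\chi'$ has positive probability. The corresponding eigenvector has the state $\omega'_{\chi'}$. Since $\psi_\chi$ is pure, it lies in the sector of $\omega'_{\chi'}$.

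Define $\phi[\chi]=[\chi']$. The same argument for $\Phi^{-1}$ shows that $\phi$ is a bijection. Since $\Phi$ commutes with translations, $\phi$ preserves $T_x$, $T_y$ and the phase in Eq. (2). It remains to check fusion and statistics. By Kadison's transitivity theorem [22], there is a unitary $D$ in the quasi-local algebra with

$$\psi_\chi=\omega'_{\chi'}(D^\dagger\cdot D).\tag{17}$$

*Two anyons.* Move two fixed syndromes a distance $\ell$ apart by translations that act trivially on $A$. Call them $\chi_1,\chi_2$, and translate their $\chi_i'$ and $D_i$ with them. Then, as $\ell\to\infty$,

$$\big\|\psi_{\chi_1+\chi_2}-\omega'_{\chi_1'+\chi_2'}\big((D_1D_2)^\dagger\cdot D_1D_2\big)\big\|\to0.\tag{18}$$

To see this, replace the $D_i$ by strictly local unitaries at norm distance $\varepsilon$. Apply $(D_1D_2)^\dagger$ to $\psi_{\chi_1+\chi_2}$, and test whether the syndrome is $\chi_1'+\chi_2'$.

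First test the generators within distance $\ell/4$ of the first anyon. The image of this test under $\Phi$ is, up to $o(1)$, supported away from a string for $\chi_2$. By Eq. (17), the test passes with probability $1-O(\varepsilon)-o(1)$. The same holds near the second anyon. Every other generator fails with a probability that decays rapidly in its distance from the two anyons, and these probabilities sum to $o(1)$. The syndrome determines the state, so letting $\ell\to\infty$ and then $\varepsilon\to0$ gives Eq. (18).

Pure states at norm distance less than two lie in the same sector [22]. Hence $\phi(a+c)=\phi a+\phi c$.

*Exchange.* Put $\chi_0=\chi$, $\chi_1=x^\ell\chi$ and $\chi_2=y^\ell\chi$. Cut the loop (5) into three hops,

$$u=(1-x^\ell)s_\rightarrow,\qquad v=-(1-y^\ell)s_\uparrow,\qquad w=-y^\ell u-x^\ell v.$$

They move an anyon $1\to0$, $0\to2$ and $2\to1$. For large $\ell$ we have $[u,v]=-[s_\rightarrow,s_\uparrow]$ and $\chi_0(\lambda_\ell)=[s_\downarrow,s_\rightarrow-s_\uparrow]$. Equation (6) then gives

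$$e^{2\pi i\theta(a)}=\frac{\omega_{\chi_1}\big(W(w)W(v)W(u)\big)}{\omega_{\chi_0+\chi_1}\big(W(w)W(u)W(v)\big)}.\tag{19}$$

Both amplitudes have modulus one.

In the second model there are two ways to perform the hop $1\to0$:

$$t=\Phi^{-1}(W(u)),\qquad \tilde t=D_0W(u')D_1^\dagger,$$

where $u'$ is the corresponding hop for $\chi'$. Both take $\psi_{\chi_1}$ to $\psi_{\chi_0}$. By purity, $\psi_{\chi_1}(\tilde t^\dagger t)$ is a phase $z$. Up to $o(1)$, the operator $\Phi(\tilde t^\dagger t)$ is supported within $\ell/4$ of the hop, and so misses the upward string for $\chi_2$. Hence $\psi_{\chi_1+\chi_2}(\tilde t^\dagger t)=z+o(1)$. In other words, $t$ acts as $z\tilde t+o(1)$ whether or not the spectator is present.

The other two hops behave in the same way, using the rightward string for $\chi_1$ and the downward string for $\chi_0$. We may therefore replace each $t$ by $\tilde t$ in Eq. (19), since the three phases cancel in the ratio.

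In the numerator the $D$'s now cancel exactly, by Eq. (17). In the denominator, each $D_i$ commutes up to $o(1)$ with the other $D$'s and with the hop that avoids position $i$. The product there becomes

$$D_0D_1\,W(w')W(u')W(v')\,(D_0D_1)^\dagger+o(1).$$

By Eq. (18), the ratio tends to the ratio (19) for the second model. So $\theta'(\phi a)=\theta(a)$. This proves part 2.

## Exactly soluble models for every quantum order

The conditions in part 3 are necessary by Ref. [9] and Eq. (10). Conversely, every nondegenerate $(A,\theta)$ with a Lagrangian subgroup is the anyon theory of some model [8]. After enlarging its unit cell we have $T_x=T_y=1$. We now insert a periodic array of domain walls.

Let $\alpha$ be an isometry of $A$ commuting with the present $T_x$ and $T_y$. By (E), after adding copies of $\Lambda_0$, there is an elementary $S$ with $S\Lambda=\Lambda$ that induces $\alpha^{-1}$. Let $S_+$ be obtained by keeping only the one-site and two-site factors of $S$ in the half-plane $r_x\ge0$. Put $S_-=S_+S^{-1}$. Choose $\rho\ge1$ so that both have range at most $\rho$, $S_+$ acts only on $r_x\ge-\rho$, and $S_-$ acts only on $r_x\le\rho$.

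Take $n\ge4\rho$ with $T_x^n=1$. Define $S_j=x^{nj}S_+x^{-nj}$ for $j\ge1$ and $S_j=x^{nj}S_-x^{-nj}$ for $j\le0$. Let

$$\Omega=(\cdots S_3S_2S_1)(\cdots S_{-2}S_{-1}S_0).$$

The two brackets act on disjoint sets of sites. Each factor spreads a vector by at most $\rho$, while successive walls recede by $n$. So only finitely many factors act on a vector at $r$, and they spread it by at most $|r_x|/3$ plus a constant. Thus $\Omega$ is a well-defined symplectic map of $V$. It is onto, because each vector is fixed by all but finitely many $S_j$.

The map $\Omega$ commutes with $y$. Using $x^nS_0x^{-n}=S_1S^{-1}$, we also find

$$x^n\,\Omega=\Omega\,S^{-1}x^n.\tag{20}$$

Hence $\Omega\Lambda$ is self-dual, spans $V$, and is invariant under $x^n$ and $y$. It is a lattice when each $n\times1$ block is treated as a site.

Take strings for a syndrome $\chi$ of $\Lambda$. Since $\Omega$ commutes with $y$, the vectors $\Omega s_\uparrow$ and $\Omega s_\downarrow$ are vertical strings. Their common syndrome $\chi\circ\Omega^{-1}$ is therefore local. The same argument applies to $\Omega^{-1}$, so $\Omega$ identifies the two anyon groups. The vector $\Omega s_\rightarrow$ is supported in a wedge, so it may be used in Eq. (6). Hence $\theta$ is preserved. By Eq. (20), the new horizontal translation acts as $\alpha$, while $T_y$ is unchanged.

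Apply this once with $\alpha$ equal to the desired $T_x$. Then apply it with the axes exchanged and $\alpha$ equal to the desired $T_y$, which is allowed because the two commute. We have already seen that every $\beta$ occurs on every lattice. This proves part 3.

## Physical properties

*Gapped paths.* Each layer of a symmetric circuit is generated by a translation-invariant commuting Hamiltonian. Turning the layers on one at a time gives a gapped path of finite-range Hamiltonians. At its end we have two gapped Hamiltonians with the same nondegenerate ground-state vector, and linear interpolation between them keeps the gap. So, with ancillas, models of equal quantum order are joined by a gapped path that never breaks translation symmetry.

*The $Z_2$ phases.* For $A=\{0,e,m,e+m\}$ with toric-code statistics, the only nontrivial isometry exchanges $e$ and $m$. If $T_x=T_y=1$, there are four choices of $\beta$, and two of them are isomorphic. This gives three phases. Each of the other three pairs $(T_x,T_y)$ has $A^T=\{0,e+m\}$ and two choices of $\beta$. Stabilizer models therefore realize exactly **nine** translation-symmetric phases with $Z_2$ topological order, whatever the spins and the range of the interactions.

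In Wen's model (1), both translations exchange $e$ and $m$. The fermion $e+m$ is represented by flipping $F_{(0,0)}$ and $F_{(1,0)}$. It is moved right by $X_{(1,1)}Y_{(2,1)}$ and up by $Z_{(1,1)}$. The two orders of these moves differ by

$$\big(X_{(1,2)}Y_{(2,2)}Z_{(1,1)}\big)^\dagger\,Z_{(2,1)}X_{(1,1)}Y_{(2,1)}=F_{(1,1)}.$$

So $e^{2\pi i\beta(e+m)}=-\mathrm{sgn}\,g$. The Z2A state has $\beta(e+m)=0$, and the Z2B state has $\beta(e+m)=\tfrac12$. Part 2 separates them without any mean-field ansatz. Part 1 shows that every $Z_2$ stabilizer model in which both translations exchange $e$ and $m$ lies in one of Wen's two phases.

*Larger unit cells.* A large enough unit cell makes $T_x=T_y=1$. By Eq. (2), a further enlargement by $N\times N$ multiplies $\beta$ by $N^2$, which gives zero for $N=|A|$. Hence two models with the same $(A,\theta)$ are related by a finite-depth circuit with ancillas. In particular, every model is equivalent to one of the twisted quantum doubles of Ref. [8]. This extends Haah's classification [7] from prime to arbitrary spin dimension, with general gates in place of Clifford gates. A model without anyons can be disentangled with no enlargement of the cell.

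*Scope.* Our circuits enlarge the on-site spins, so they need not be Clifford. At a fixed unit cell this cannot be avoided: Song's $Z_4$ cluster chain has no anyons, yet no translation-symmetric Clifford circuit disentangles it [10,11]. We have not bounded the circuit depth or the number of ancillas. The theorem concerns translations on the infinite plane, and does not address point-group symmetry, time reversal, or phases that contain no stabilizer model.
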